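\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[A Short Proof of the Choi--Choie Theorem]
{A Short Proof of the Choi--Choie Theorem on $p$-adic Limits
in Half Integral Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Choie carried a theorem of Serre on $p$-adic limits of Fourier
coefficients over to weakly holomorphic modular forms of half integral
weight and level $4$, $8$ or $16$. We give a short proof of their theorem,
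including the primes $2$ and $3$. It uses the residue theorem, one
eta-quotient, a level one form congruent to $1$, and the formula for the
Hecke operator $T(p^2)$. It needs no reduction to cusp forms and no change
of level. For $p=2$ it also removes the hypothesis at the cusps other
than $\infty$.
\end{abstract}

\subjclass[2020]{11F33, 11F37}
\keywords{weakly holomorphic modular forms, half integral weight, $p$-adic limit}
\maketitle

\section{\bf Introduction and Statement of the Main Result}

For $p\leq 7$, Serre \cite[\S2]{S} showed that the iterates of $U_p$ send
every cusp form on $SL_2(\Z)$ with integral coefficients $p$-adically to
zero. Choi and Choie \cite[Theorem 1]{CC} found an analogue for weakly
holomorphic forms of half integral weight on $\Gamma_0(4N)$, $N=1,2,4$. The
purpose of this note is to prove their theorem directly from classical
formulas.

Put $q=e^{2\pi iz}$, $\eta(z)=q^{1/24}\prod_{n\geq1}(1-q^n)$ and
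\[
\theta(z)=\sum_{n\in\Z}q^{n^2}=\frac{\eta(2z)^5}{\eta(z)^2\eta(4z)^2}.
\]
For $k\in\frac12\Z$, the space $\M_k(\Gamma_0(4N))$ consists of the
holomorphic functions on the upper half plane that transform like
$\theta^{2k}$ under $\Gamma_0(4N)$ and are meromorphic at the cusps. For a
form $f$ of weight $k$ and $\gamma=\sm *&*\\ c&d\esm\in GL_2^+(\mathbb{Q})$
we write
\[
(f|\gamma)(z):=(cz+d)^{-k}f(\gamma z).
\]
We use the principal branch, so that $(fg)|\gamma=(f|\gamma)(g|\gamma)$. For
$\gamma\in SL_2(\Z)$, the function $f|\gamma$ is a Laurent series in a
fractional power of $q$, and $\CT(f|\gamma)$ denotes its coefficient of
$q^0$. The subspace $\M^0_k(\Gamma_0(4N))$ is defined by the conditions
$\CT(f|\gamma)=0$ for all $\gamma\in SL_2(\Z)$. Finally,
$\left(\sum a(n)q^n\right)|U_p:=\sum a(pn)q^n$.

Fix a number field $L\subset\mathbb{C}$ and a prime $\p$ of $L$ above $p$.
We write $\mathcal{O}_{\p}$ for the ring of $\p$-integral elements of $L$.

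\begin{thm}\label{main}
Let $N\in\{1,2,4\}$ and $\lambda\in\Z$, and let
\[
f(z)=\sum_{n\geq n_0}a_f(n)q^n\in\M_{\lambda+\frac12}(\Gamma_0(4N)),
\qquad a_f(n)\in\mathcal{O}_{\p}.
\]
Assume that one of the following holds.
\begin{enumerate}
\item $p=2$ and $a_f(0)=0$.
\item $p\geq3$, $f\in\M^0_{\lambda+\frac12}(\Gamma_0(4N))$, and
$\lambda\equiv 2$ or $2+\left[\frac1N\right]\pmod{\frac{p-1}{2}}$.
\end{enumerate}
Then for each $j\geq1$ there is a positive integer $b$ such that
\[
f|U_p^{\,b}\equiv0\pmod{\p^j}.
\]
\end{thm}

\begin{rem}
In \cite{CC} the form $f$ is assumed to lie in $\M^0_{\lambda+\frac12}$ in
case (1) as well. The words ``for each $j$'' come at the end of the
statement there, but $b$ depends on $j$ in the proof and in the
applications. This dependence is necessary. The form
$f=\eta(2z)^{12}/\theta(z)^3=q-6q^2+12q^3-8q^4+\cdots$ spans the cusp forms
of weight $\frac92$ on $\Gamma_0(4)$, so $f|U_2^2=-8f$ and no iterate is
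zero.
\end{rem}

The proof in \cite{CC} first treats cusp forms, by means of a duality
theorem, dimension formulas, bases modulo $\p$ and Sturm's theorem. It then
reduces the general case to that one. For odd $p$ this requires Treneer's
description \cite{T} of $f|U_p^m$ at the cusps of level $4Np^2$, and a result
of Ahlgren and Boylan \cite{AB} to return to level $4N$. The filtration
method of Choi and Lim \cite{CL} relies on the same two results. For
$p\geq5$ and unramified coefficients, Wang \cite[Theorem C]{W} has recently
reduced statements of this kind, at any level and with a rate of
convergence, to the vanishing of the ordinary part of a space of cusp forms.
That work uses overconvergent forms, Katz expansions and the canonical
subgroup. None of these tools is needed below.

We keep one idea from \cite{CC}: multiply $f$ by a $p^b$-th power and by a
form congruent to $1$ so as to reach weight $2$, and then take residues.
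Relations of this type go back to Siegel \cite{Si}. For their use modulo $p$
in level one, see Choie, Kohnen and Ono \cite{CKO}, and also \cite{JMO,DJ}.
The approximation of $U_p$ by a Hecke operator of large weight is Serre's
\cite[\S2]{S}.

The simplification comes from leaving the poles of $f$ in place. We raise
the weight by a form that is congruent to $1$ and also equal to $1$ to high
order at every cusp, so that no principal part or constant term changes. The
poles at the other cusps then contribute to the residue relation only through
finitely many coefficients of a $p^b$-th power, and these tend to zero
$p$-adically. The same change of weight lets us pass from $\p$ to $\p^j$
without leaving level $4N$.

Section 2 records a consequence of the weaker hypothesis in (1). The residue
relation and the auxiliary forms are set up in Section 3, and
Theorem \ref{main} is proved in Section 4.

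\section{\bf Application: A $2$-adic Limit in Weight $\frac12$}

\begin{cor}
Let $N\in\{1,2,4\}$ and let $f\in\M_{\frac12}(\Gamma_0(4N))$ have integral
coefficients. For each $j\geq1$ and all large $b$,
\[
f|U_2^{2b}\equiv a_f(0)\,\theta\pmod{2^j}.
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{main}(1) to $f-a_f(0)\theta$, and note that
$\theta|U_2^2=\theta$.
\end{proof}

In particular, the numbers $c(n)=a_f(n^2)$ satisfy
$c(2^bm)\equiv2a_f(0)\pmod{2^j}$ for all $m\geq1$. When $f$ is in the plus
space of level $4$, they are the exponents of its Borcherds product, and we
recover \cite[Theorem 3(1)]{CC}.

\section{\bf A Linear Relation and Two Auxiliary Modular Forms}

From now on $N\in\{1,2,4\}$. Let $C$ be a set of representatives for the
cosets in $\Gamma_0(4N)\backslash SL_2(\Z)$ other than $\Gamma_0(4N)$ itself.
If $h\in\M_2(\Gamma_0(4N))$, then $H=h+\sum_{\gamma\in C}h|\gamma$ has weight
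$2$ on $SL_2(\Z)$. The differential $H\,dz$ on $X(1)$ is regular away from
$\infty$, so $\CT(H)=0$ by the residue theorem. Thus
\begin{equation}\label{res}
\CT(h)=-\sum_{\gamma\in C}\CT(h|\gamma).
\end{equation}

The forms to which we apply (\ref{res}) are built from
\[
\phi(z):=\frac{\eta(2Nz)}{\eta(4Nz)^2},\qquad
J:=(\theta\phi)^{4/N}\in q^{-1}+\Z[[q]].
\]
Recall that $\prod_{m|4N}\eta(mz)^{r_m}$ is invariant under $\Gamma_0(4N)$ if
$\sum r_m=0$, the sums $\sum mr_m$ and $\sum\frac{4N}{m}r_m$ are divisible by
$24$, and $\prod m^{r_m}$ is a rational square \cite[Theorem 1.64]{O}. For $J$
these four quantities are $0$, $-24$, $0$ and $(4N)^{-4/N}$. Hence
$J\in\M_0(\Gamma_0(4N))$.

Put $x:=q^{1/384}$ and $R:=\overline{\Z}[[x]]$, where $\overline{\Z}$ is the
ring of all algebraic integers.

\begin{lem}\label{eta}
Let $\gamma\in C$. Then $J|\gamma\in\sqrt2\,R$, and
$(J^n\theta^{-e})|\gamma\in R$ for all integers $n\geq1$ and
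$0\leq e\leq4/N$.
\end{lem}

\begin{proof}
Let $c$ be the lower left entry of $\gamma$. For $m\mid16$ put
$\delta=\gcd(m,c)$, and write
$\sm m&0\\0&1\esm\gamma=\gamma'\sm\delta&*\\0&m/\delta\esm$ with
$\gamma'\in SL_2(\Z)$. Since $\eta|\gamma'$ is $\eta$ times a root of unity,
\[
\eta(mz)|\gamma\in(\delta/m)^{1/2}\,q^{\delta^2/(24m)}\,R^{\times}.
\]
It follows that $\theta|\gamma$ lies in $2^{-1/2}R^\times$,
$2q^{1/4}R^\times$ or $R^\times$, according as $\gcd(4,c)$ is $1$, $2$ or $4$.
Since $4N$ is a power of $2$ that does not divide $c$, we have
$\gcd(4N,c)=\gcd(2N,c)$. If $\delta$ is this common value, then
\[
\phi|\gamma\in2\,(2N/\delta)^{1/2}R^\times\subset2R.
\]
Therefore $(\theta\phi)|\gamma\in\sqrt2\,R$. Both assertions follow, the
second because $J^n\theta^{-e}=(\theta\phi)^{4n/N-e}\phi^e$.
\end{proof}

The next lemma raises the weight. Its proof is the usual construction of a
level one form $1+O(q^{M+1})$, familiar from the theory of extremal lattices
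\cite{MOS}.

\begin{lem}\label{raise}
Let $f\in\M_k(\Gamma_0(4N))$ have coefficients in $\mathcal{O}_{\p}$, and let
$j\geq1$. For every sufficiently large even integer $w$ divisible by
$(p-1)p^{j-1}$, there is a form $F\in\M_{k+w}(\Gamma_0(4N))$ with
coefficients in $\mathcal{O}_{\p}$ such that
\begin{enumerate}
\item[(a)] $F\equiv f\pmod{p^j}$;
\item[(b)] for every $\gamma\in SL_2(\Z)$, the series $F|\gamma$ and
$f|\gamma$ have the same terms of exponent $\leq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Up to constant factors there are only finitely many series $f|\gamma$. Choose
an integer $M\geq0$ such that all of them are $O(q^{-M})$, and let
$w\geq12M+4$. By the von Staudt--Clausen theorem, $p$ divides the denominator
of the Bernoulli number $B_w$. Hence
\[
E_w=1-\frac{2w}{B_w}\sum_{n\geq1}\sigma_{w-1}(n)q^n\in1+p^jq\,\Z_{(p)}[[q]].
\]
For $1\leq i\leq M$ write $w-12i=4r+6s$ with $r,s\geq0$. Then
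$\eta^{24i}E_4^rE_6^s\in q^i+q^{i+1}\Z[[q]]$ has weight $w$ and level one.
Subtracting from $E_w$ suitable $p^j\Z_{(p)}$-multiples of these forms, for
$i=1,\dots,M$ in turn, we get a form of weight $w$ and level one
\[
A\in1+p^jq^{M+1}\Z_{(p)}[[q]].
\]
Take $F=fA$. Then (a) is clear, and (b) holds because
$F|\gamma=(f|\gamma)A$.
\end{proof}

\section{\bf Proof of Theorem \ref{main}}

\subsection{The Congruence modulo $\p$}
Extend the $\p$-adic valuation of $L$ to a valuation
$v:\mathbb{C}\to\mathbb{R}\cup\{\infty\}$, normalized by $v(p)=1$. Algebraic
integers have $v\geq0$. We shall not need to know that the coefficients of
$f$ at the other cusps are integral, or even algebraic.

\begin{prop}\label{modp}
If $f$ satisfies the hypotheses of Theorem \ref{main}, then
$f|U_p^{\,b}\equiv0\pmod{\p}$ for some $b\geq1$.
\end{prop}

\begin{proof}
If $p=2$, put $e=0$. If $p\geq3$, choose
$\lambda_0\in\{2,2+\left[\frac1N\right]\}$ congruent to $\lambda$ modulo
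$\frac{p-1}2$, and put $e=2\lambda_0-3$. In all cases $0\leq e\leq4/N$. Write
$P=p^b$ and
\[
G_n:=J^n\theta^{-e}\in q^{-n}\left(1+q\Z[[q]]\right)\qquad(n\geq1).
\]
We claim that there are arbitrarily large $b$ for which
\begin{equation}\label{claim}
\CT(fG_n^P)\equiv0\pmod{\p}\quad\text{for all }n\geq1.
\end{equation}

Below we choose a form $F\in\M_{2+eP/2}(\Gamma_0(4N))$ with coefficients in
$\mathcal{O}_{\p}$ and $F\equiv f\pmod p$. For $\gamma\in C$, let
$a_\gamma(m)$ be the coefficient of $x^{-m}$ in $F|\gamma$. By
Lemma \ref{eta} we have $G_n|\gamma\in R$, so we may write
\begin{equation}\label{power}
(G_n|\gamma)^P=\sum_{m\geq0}c_\gamma(m)x^m.
\end{equation}
Since $FG_n^P\in\M_2(\Gamma_0(4N))$, the relation (\ref{res}) gives
\begin{equation}\label{rel}
\CT(FG_n^P)=-\sum_{\gamma\in C}\sum_{m\geq0}a_\gamma(m)c_\gamma(m),
\end{equation}
in which only finitely many $a_\gamma(m)$ are nonzero. The left side lies in
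$\mathcal{O}_{\p}$ and is congruent to $\CT(fG_n^P)$ modulo $\p$. So
(\ref{claim}) holds as soon as every term on the right has positive
valuation.

\smallskip
{\bf i)} $p\geq3$. The weight of $F$ must exceed that of $f$ by
\[
w=2+\frac{eP}{2}-\lambda-\frac12
=\frac{p-1}{2}\left(\frac{2(\lambda_0-\lambda)}{p-1}
+e\,(1+p+\cdots+p^{b-1})\right).
\]
As $e$ and $p$ are odd, the integer in the large parentheses changes parity
when $b$ increases by $1$. So $p-1$ divides $w$ for every second $b$. For
large such $b$, take $F$ from Lemma \ref{raise} with $j=1$. By part (b) of
that lemma, the numbers $a_\gamma(m)$ with $m\geq0$ are coefficients of
$f|\gamma$. Thus they do not depend on $b$ or $n$, and $a_\gamma(0)=0$.
Differentiating (\ref{power}) with respect to $x$ shows that
$m\,c_\gamma(m)\in P\,\overline{\Z}$. Hence
\[
v\big(a_\gamma(m)c_\gamma(m)\big)\geq b+v\big(a_\gamma(m)/m\big)
\qquad(m\geq1).
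\]
For large $b$ this is positive for all $\gamma$, $m$ and $n$.

\smallskip
{\bf ii)} $p=2$. Take $F=f\theta^{3-2\lambda}$. It has weight $2$, it does not
depend on $b$ or $n$, and it is congruent to $f$ because
$\theta\equiv1\pmod2$. Here $G_n=J^n$, so
$c_\gamma(m)\in2^{P/2}\,\overline{\Z}$ by Lemma \ref{eta}. Hence
\[
v\big(a_\gamma(m)c_\gamma(m)\big)\geq P/2+v\big(a_\gamma(m)\big)
\qquad(m\geq0).
\]
Again, for large $b$ this is positive for all $\gamma$, $m$ and $n$. The claim
is proved.

\smallskip
Now fix $b$ satisfying (\ref{claim}), with $P$ larger than the order of the
pole of $f$ at $\infty$. Since $a_f(0)=0$, we have $a_f(iP)=0$ for all
$i\leq0$. Moreover $G_n(z)^P\equiv G_n(Pz)\pmod p$. So (\ref{claim}) reads
\[
a_f(nP)+\sum_{0<i<n}u_{n,i}\,a_f(iP)\equiv0\pmod{\p},
\]
where $u_{n,i}\in\Z$ is the coefficient of $q^{-i}$ in $G_n$. By induction,
$a_f(nP)\equiv0\pmod{\p}$ for all $n\geq1$.
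\end{proof}

\subsection{The Congruence modulo $\p^j$}
We use the standard formula for the Hecke operator $T=T(p^2)$.

\begin{prop}[{\cite[\S1, Theorem 1.7]{Sh}}]\label{hecke}
Let $\lambda\geq1$. The operator $T$ acts on
$\M_{\lambda+\frac12}(\Gamma_0(4N))$, and $g|T$ is a finite linear
combination of functions $g|\alpha$, where $\alpha$ is an integral matrix of
determinant $p^2$. If $p=2$, then $g|T=g|U_2^2$. If $p$ is odd and
$g=\sum a(n)q^n$, then
\[
g|T=\sum_n\left(a(p^2n)+\left(\frac{(-1)^\lambda n}{p}\right)p^{\lambda-1}a(n)
+p^{2\lambda-1}a(n/p^2)\right)q^n,
\]
where $a(n/p^2)=0$ if $p^2\nmid n$.
\end{prop}

Shimura states this for holomorphic forms. The proof is a coset
decomposition followed by a termwise computation with Fourier series, so it
is unchanged when there are poles at the cusps.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $j$. Replacing $f$ by the form $F$ of Lemma \ref{raise} changes neither
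$f$ modulo $p^j$, nor its constant terms, nor $\lambda$ modulo $p-1$. So we
may assume that $\lambda>j$. Then $T$ preserves $\p$-integrality, and
\begin{equation}\label{TU}
g|T^b\equiv g|U_p^{2b}\pmod{p^j}
\end{equation}
for all $b\geq1$ and all $g\in\M_{\lambda+\frac12}(\Gamma_0(4N))$ with
coefficients in $\mathcal{O}_{\p}$.

Let $\Lambda$ be the $\mathcal{O}_{\p}$-module of all forms of this weight
and level that satisfy the hypotheses of the theorem. We check that $T$ maps
$\Lambda$ into itself. For $p=2$ this is clear, since $U_2$ preserves the
constant term at $\infty$. For odd $p$, let $g\in\Lambda$, let $\alpha$ be as
in Proposition \ref{hecke}, and let $\gamma\in SL_2(\Z)$. Write
$\alpha\gamma=\gamma'\sm r&s\\0&t\esm$ with $\gamma'\in SL_2(\Z)$ and $r,t>0$.
Then $(g|\alpha)|\gamma$ is a constant multiple of
$(g|\gamma')\left(\frac{rz+s}{t}\right)$, whose constant term is zero. Thus
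$g|T\in\Lambda$.

Let $\varpi$ generate the maximal ideal of $\mathcal{O}_{\p}$. For any
$g\in\Lambda$, Proposition \ref{modp} and (\ref{TU}) give an integer $b\geq1$
with $g|T^b\equiv0\pmod{\p}$, and then $\varpi^{-1}g|T^b$ again belongs to
$\Lambda$. Starting from $f$ and applying this $j$ times, we find $B\geq1$
with $f|T^B\in\varpi^j\Lambda$. By (\ref{TU}),
$f|U_p^{2B}\equiv0\pmod{\p^j}$.
\end{proof}

\end{document}
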